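\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Nats{{\mathbf N}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cH{{\mathcal H}}
\newcommand\cU{{\mathcal U}}
\newcommand\cG{{\mathcal G}}
\newcommand\Sym{{\mathfrak S}}
\newcommand\one{{\mathbf 1}}
\newcommand\ot{\otimes}
\newcommand\ov{\overline}

\begin{document}

\title[The CBAP for twisted Cuntz--Pimsner algebras]{The completely bounded approximation property for twisted extended Cuntz--Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A self--adjoint contractive solution $T$ of the Yang--Baxter equation on a Hilbert $B,B$--bimodule $H$ deforms the extended Cuntz--Pimsner algebra $E(H)$ to a $C^*$--algebra $E_T(H)$. We prove that the Haagerup invariant satisfies
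\[\Lambda(E_T(H))=\Lambda(B)\]
whenever $T$ has compact slices and the creation maps of degrees one and two are completely bounded. The latter condition is automatic when $\|T\|<1$. The algebra $B$ is arbitrary, and $H$ need not be full or finitely generated. The case $T=0$ contains the theorem of Dykema and Smith. The formula can fail when the slices are not compact, and when $\|T\|=2$.
\end{abstract}

\maketitle

\section{Introduction}

For a $C^*$--algebra $A$, let $\Lambda(A)$ be the infimum of the constants $C$ such that the identity map of $A$ is a point--norm limit of finite rank maps of completely bounded norm at most $C$. This is the Haagerup invariant, \cite{dCH,CH}, and its finiteness is the \emph{completely bounded approximation property} (CBAP). It is unchanged by crossed products with discrete amenable groups, \cite{SS}. Using this fact and the methods of \cite{DSh}, Dykema and Smith proved that $\Lambda(E(H))=\Lambda(B)$ for Pimsner's algebra $E(H)$ of a full Hilbert $B,B$--bimodule, \cite{DSm,P}. Skalski and Zacharias later gave explicit approximations for finitely generated bimodules under a lifting hypothesis, \cite{SZ}. Nuclearity and exactness have been treated for arbitrary bimodules in \cite{Kat}, and for compactly aligned product systems in \cite{Kak,KP}.

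A separate line of work concerns the deformations of the relation $\ell(\xi)^*\ell(\eta)=\langle\xi,\eta\rangle$ introduced in \cite{BS,JSW}. For the $q$--commutation relations with finitely many generators and $|q|<1$, the algebra on Fock space is exact, \cite{KN}, and is in fact the Cuntz--Toeplitz algebra, \cite{DN,Ku}. The purpose of this paper is to prove the Dykema--Smith formula for Yang--Baxter deformations over an arbitrary coefficient algebra, throughout the range $\|T\|\le1$ of \cite{BS}. We first describe the algebras. The corresponding Fock bimodules over von Neumann algebras appear in \cite{KW}.

Let $H$ be a right Hilbert $B$--module with a $*$--homomorphism $B\to\cL(H)$, not necessarily injective or nondegenerate. Tensor products of modules are over $B$, and $H^n$ is the $n$--fold tensor power, with $H^0=B$. We write $\cK$ for the closed span of the operators $\theta_{a,b}=a\langle b,\cdot\rangle$, and $\tau_a$ for the adjointable map $v\mapsto a\ot v$. Thus $\tau_a\tau_b^*=\theta_{a,b}\ot1$. A \emph{twist} is a self--adjoint contraction $T\in\cL(H^2)$, commuting with the left action of $B$, such that
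\[T_1T_2T_1=T_2T_1T_2,\]
where $T_i$ denotes $T$ acting in places $i$ and $i+1$. For a permutation $\sigma\in\Sym_n$ with reduced word $s_{i_1}\cdots s_{i_k}$, put $T_\sigma=T_{i_1}\cdots T_{i_k}$. Bo\.zejko and Speicher proved that
\[P_n=\sum_{\sigma\in\Sym_n}T_\sigma\ge0\]
for any self--adjoint contractions satisfying the braid relations, \cite{BS}. Let $F_n$ be the separated completion of $H^n$ for the inner product $\langle\cdot,P_n\,\cdot\rangle$, and let $F=\bigoplus_{n\ge0}F_n$.

We call $T$ \emph{bounded in degree $k$} if there is a constant $d\ge1$ such that
\begin{equation}\label{bdd}
P_{k+n}\le d\,P_k\ot P_n,\qquad n\ge1.
\end{equation}
This says that the multiplication $F_k\ot F\to F$ is bounded or, equivalently, that the creation operators $\ell(a)v=a\ot v$ define a completely bounded map $\ell\colon F_k\to\cL(F)$. If $T$ is bounded in degree one, we let $E_T(H)\subseteq\cL(F)$ be the $C^*$--algebra generated by $B$ and $\ell(H)$. We say that $T$ has \emph{compact slices} if
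\[\tau_\xi^*T\tau_\eta\in\cK(H),\qquad \xi,\eta\in H.\]
This always holds for finitely generated projective modules.

Theorem \ref{main} states that $\Lambda(E_T(H))=\Lambda(B)$ for every twist which has compact slices and is bounded in degrees one and two. For $T=0$ and $H$ full, this is the main theorem of \cite{DSm}. It also covers all twists with compact slices and $\|T\|<1$, and all compactly aligned product systems over finitely generated right--angled Artin monoids. The need for the hypotheses is discussed in the last section.

The proof in \cite{DSm} rests on a chain of split extensions which comes from the relation $\ell(H)^*\ell(H)\subseteq B$. That relation is lost when $T\ne0$. We use instead a version of Popescu's Poisson transform, \cite{Po}. Its defect operator is built from the antipode of the braided tensor algebra, \cite{M}, and plays the part of the weights used for cube complexes in \cite{BCGNW}. The main technical point is Theorem \ref{growth}, which turns bounds in degrees one and two into polynomial bounds in all degrees, with no spectral gap assumption on $T$. A second point is that the defect operator need not belong to $E_T(H)$ when $H$ is infinitely generated. This is dealt with in Proposition \ref{bidual}.

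\section{Results}

Until Theorem \ref{main} we assume that $B$ is unital and acts unitally on $H$, and that $T$ is a twist satisfying \eqref{bdd} for $k=1,2$. We use freely that $x\ot y$ is adjointable when $x$ and $y$ are and $y$ intertwines the left actions, \cite[Proposition 3]{DSm}. A permutation $\sigma$ is thought of as moving the letter in place $i$ to place $\sigma(i)$. We have $T_{\sigma\pi}=T_\sigma T_\pi$ when the lengths of $\sigma$ and $\pi$ add. In particular, if $w_n\in\Sym_n$ reverses the order, then $T_{w_n}$ is self--adjoint, $T_{w_n}T_i=T_{n-i}T_{w_n}$, and
\begin{equation}\label{longest}
T_{w_n}=T_{w_n\sigma^{-1}}T_\sigma,\qquad\sigma\in\Sym_n.
\end{equation}

The following standard lemma allows operators to pass to the modules $F_n$. For a positive $P\in\cL(X)$, write $X_P$ for the separated completion of $X$ for $\langle\cdot,P\,\cdot\rangle$.

\begin{lem}\label{descend}
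Let $P,Q,A,A'\in\cL(X)$ satisfy $P,Q\ge0$ and $A^*Q=PA'$. Then $A$ and $A'$ induce mutually adjoint bounded operators $X_P\to X_Q$ and $X_Q\to X_P$.
\end{lem}

\begin{proof}
Put $C=A'A$, so that $PC=A^*QA=C^*P$. For $\lambda>\|C\|$, define $Y=(\lambda-C)^{1/2}$ by the binomial series. Then $PY=Y^*P$, whence $\lambda P-A^*QA=Y^*PY\ge0$. Thus $A$ induces a bounded map, and so does $A'$ by symmetry. They are mutually adjoint by hypothesis.
\end{proof}

For a $k$--element set $I\subseteq\{1,\ldots,k+n\}$, let $\sigma_I$ move the letters in $I$ to the front, preserving the order within $I$ and within its complement. Coset decomposition gives
\[P_{k+n}=(P_k\ot P_n)R_{k,n},\qquad\text{where } R_{k,n}=\sum_{|I|=k}T_{\sigma_I}.\]
By Lemma \ref{descend}, the identity of $H^{k+n}$ induces a multiplication
\[M_{k,n}\colon F_k\ot F_n\to F_{k+n},\]
whose adjoint is induced by $R_{k,n}$. These multiplications are associative. Since $T_{w_n}$ commutes with $P_n$, the operator $(-1)^nT_{w_n}$ induces a self--adjoint contraction $S_n$ on $F_n$. Our first aim is to show that $\|S_n\|$ decays rapidly. This is clear if $\|T\|<1$, and the next two lemmas prepare for the general case.

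\begin{lem}\label{grid}
Let $T'$ be any twist and let $N\ge2$, $L\ge1$. Then $\|T'_{w_n}\|\le\|T'_{w_N}\|^{L^2}$ for all $n\ge N(N+1)L$.
\end{lem}

\begin{proof}
We use a grid familiar from incidence geometry. Consider the $N(N+1)L$ lines $y=ax+b$, for integers $1\le a\le N$ and $-NL<b\le L$. Each of the $L^2$ points of $\{1,\ldots,L\}^2$ lies on exactly $N$ of them. Order the lines by height above $x$, and let $x$ increase from $-\infty$ to $\infty$. At each intersection point, the lines through it are consecutive and their order is reversed. No two lines cross twice, so the lengths of these reversals add. If $\sigma$ is their product, then $T'_\sigma$ is a product of contractions, at least $L^2$ of which are copies of $T'_{w_N}$. Now apply \eqref{longest}.
\end{proof}

Fix an integer $r$ with $r!>d^r$. Iteration of \eqref{bdd} gives
\begin{equation}\label{iter}
P_r\le d^r,\qquad P_{2r}\le d^rP_2^{\ot r}.
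\end{equation}
A state of $\cL(H^r)$ with the value $1$ at each of $T_1,\ldots,T_{r-1}$ would have the value $r!$ at $P_r$. There is thus no such state, and we may fix $0<\delta<1$ with
\begin{equation}\label{nobos}
\sum_{i=1}^{r-1}(1-T_i)\ge2r\delta.
\end{equation}
The same inequality then holds for any $r-1$ consecutive operators $T_i$ on any $H^m$.

Let $g(s)=(1+s)\max\{0,1-\delta-s\}$, which is nonzero at $s\in[-1,1]$ exactly when $-1<s<1-\delta$. Let $H'$ be the closure of $g(T)H^2$. We refer to the places $\{2j-1,2j\}$ as the $j$th \emph{pair}. For $\pi\in\Sym_n$, let $\hat\pi\in\Sym_{2n}$ permute the pairs by $\pi$, preserving the order within each. Then
\begin{equation}\label{natural}
T_{\hat\pi}T_{2j-1}=T_{2\pi(j)-1}T_{\hat\pi},
\end{equation}
so $T_{\hat\pi}$ leaves $(H')^n\subseteq H^{2n}$ invariant. The length of $\hat\pi$ is four times that of $\pi$. It follows that $T_2T_1T_3T_2$ restricts to a twist $T'$ on the bimodule $H'$, and that $T'_\pi$ is the restriction of $T_{\hat\pi}$.

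Represent $B$ faithfully and unitally on a Hilbert space $\cH_0$, and put $\cH_m=H^m\ot\cH_0$. Recall that $\cL(X)$ acts faithfully on $X\ot\cH_0$ for every Hilbert $B$--module $X$.

\begin{lem}\label{pairs}
If $N=r^4$, then $\|T'_{w_N}\|<1$.
\end{lem}

\begin{proof}
Suppose not. Let $\cU$ be an ultrapower of $\cH_{2N}$ along a free ultrafilter on $\Nats$, and let $\cU'\subseteq\cU$ be the ultrapower of $(H')^N\ot\cH_0$. Put $\gamma=\hat w_N$ and
\[Z=\{v\in\cU\colon\|T_\gamma v\|=\|v\|\}=\ker(1-T_\gamma^2).\]
Then $Z\cap\cU'\ne0$. By \eqref{natural}, $Z$ is invariant under each $T_{2j-1}$.

Call $\sigma\in\Sym_{2N}$ a \emph{shuffle} if $\sigma(2j-1)<\sigma(2j)$ for all $j$. We claim that
\begin{equation}\label{shuffle}
T_{\sigma'\sigma^{-1}}T_\sigma v=T_{\sigma'}v
\end{equation}
for all shuffles $\sigma,\sigma'$ and all $v\in Z$. Every inversion of a shuffle $\sigma$ is an inversion of $\gamma$, so $T_\gamma=T_{\gamma\sigma^{-1}}T_\sigma$, and $T_\sigma$ is isometric on $Z$. A reduced word for $\sigma'\sigma^{-1}$ exchanges only letters which $\sigma$ and $\sigma'$ order differently, so it leads from $\sigma$ to $\sigma'$ through shuffles. We may therefore assume that $\sigma'=s_i\sigma$. If $\sigma'$ is the longer, then \eqref{shuffle} is immediate. Otherwise $u=T_{\sigma'}v$ satisfies $T_iu=T_\sigma v$ and $\|T_iu\|=\|u\|$. Hence $T_i^2u=u$, which is \eqref{shuffle}.

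By \eqref{shuffle}, $\pi\mapsto T_{\hat\pi}$ is a unitary representation of $\Sym_N$ on $Z\cap\cU'$. A Young diagram with $k^2$ boxes has a row or a column of length at least $k$. By the branching rule, there is thus a unit vector $b\in Z\cap\cU'$ on which $\Sym_n$, $n=r^2$, acts either by the sign character or trivially.

Suppose that it acts by the sign. Let $\sigma$ be the shuffle which rearranges the first $n$ pairs $x_1y_1\cdots x_ny_n$ as $x_1\cdots x_ny_1\cdots y_n$. By \eqref{shuffle}, the operators $T_{\pi\times\pi'}$ give a representation of $\Sym_n\times\Sym_n$ on the span of the vectors $T_{(\pi\times\pi')\sigma}b$. Since $(\pi\times\pi)\sigma=\sigma\hat\pi$, the diagonal subgroup acts on $T_\sigma b$ by the sign. Some irreducible constituent is therefore indexed by two mutually transposed diagrams, and one of these has a row of length at least $r$. This gives a nonzero vector fixed by $r-1$ consecutive operators $T_i$, contrary to \eqref{nobos}.

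Thus $T_{\hat\pi}b=b$ for $\pi\in\Sym_r$. Let $W\subseteq\Sym_{2r}$ be generated by $s_1,s_3,\ldots,s_{2r-1}$, and put $\Pi=P_2^{\ot r}=\sum_{w\in W}T_w$. Let $\sigma$ run through the shortest representatives of the double cosets $W\sigma W$ in $\Sym_{2r}$; these are shuffles. Let $J(\sigma)$ be the set of $j$ for which $\sigma$ does not carry the $j$th pair onto a pair, and put
\[A_\sigma=\prod_{j\in J(\sigma)}(1+T_{2j-1})^{1/2}.\]
Each element of $W\sigma W$ is uniquely $w\sigma w'$, with $w\in W$ and $w'$ in the group generated by $\{s_{2j-1}\colon j\in J(\sigma)\}$, and the lengths add. This double coset therefore contributes $\Pi T_\sigma A_\sigma^2$ to $P_{2r}$. If $\sigma$ carries the $j$th pair onto the $k$th, then $T_\sigma T_{2j-1}=T_{2k-1}T_\sigma$. Consequently
\[P_{2r}=\Pi^{1/2}X\Pi^{1/2},\qquad X=\sum_\sigma A_{\sigma^{-1}}T_\sigma A_\sigma.\]
By \eqref{iter}, $\langle v,Xv\rangle\le d^r\|v\|^2$ on the closure of $\Pi^{1/2}\cH_{2N}$. This contains $(H')^N\ot\cH_0$, since $g$ is a multiple of $1+s$. Hence $\langle b,Xb\rangle\le d^r$.

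The $r!$ representatives $\sigma=\hat\pi$ each contribute $1$ to $\langle b,Xb\rangle$. For any other $\sigma$, choose $j\in J(\sigma^{-1})$. Then $s_{2j-1}\sigma$ is a shuffle, and $A_\sigma b\in Z$, so \eqref{shuffle} shows that $u=T_\sigma A_\sigma b$ is fixed by $T_{2j-1}^2$. It follows that $A_{\sigma^{-1}}u$ is fixed by $T_{2j-1}$. This vector is orthogonal to $b$, because $\cU'$ is invariant under $T_{2j-1}$ and $T_{2j-1}\le1-\delta$ there. We conclude that $r!=\langle b,Xb\rangle\le d^r$, a contradiction.
\end{proof}

\begin{prop}\label{decay}
There are constants $C,c>0$ such that $\|S_m\|\le Ce^{-cm^2}$ for all $m$.
\end{prop}

\begin{proof}
The map $P_m^{1/2}$ identifies $F_m\ot\cH_0$ with the closure of $P_m\cH_m$, and $S_m$ with the restriction of $\pm T_{w_m}$. Take a unit vector $v$ in this closure, and put $u=T_{w_m}v$. Each $1+T_i$ is a left factor of $P_m$, so $u\perp\ker(1+T_i)$ for all $i$. If $e_i$ is the spectral projection of $T_i$ on $\cH_m$ for $(-1,1-\delta)$, then
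\[\langle u,(1-T_i)u\rangle\le2\|e_iu\|^2+\delta\|u\|^2.\]
By \eqref{nobos}, $\|e_{i_1}u\|^2\ge\frac\delta2\|u\|^2$ for some $i_1<r$. The vector $e_{i_1}u$ is still orthogonal to $\ker(1+T_i)$ for $i>r$. We may thus repeat the argument in $n=\lfloor m/r\rfloor$ successive blocks of $r$ places. This yields a projection $e=e_{i_1}\cdots e_{i_n}$ with
\[(\delta/2)^{n/2}\|u\|\le\|eu\|\le\|T_{w_m}e\|.\]
Let $I=\bigcup_j\{i_j,i_j+1\}$. Then $T_{\sigma_I}T_{i_j}=T_{2j-1}T_{\sigma_I}$, so $T_{\sigma_I}e=e_1e_3\cdots e_{2n-1}T_{\sigma_I}$. The range of $e_1e_3\cdots e_{2n-1}$ is $(H')^n\ot\cH_{m-2n}$. The lengths of $\hat w_n$ and $\sigma_I$ add, and so \eqref{longest} gives
\[\|T_{w_m}e\|\le\|T_{\hat w_n}T_{\sigma_I}e\|\le\|T'_{w_n}\|.\]
Hence $\|S_m\|\le(2/\delta)^{n/2}\|T'_{w_n}\|$, and Lemmas \ref{grid} and \ref{pairs} complete the proof.
\end{proof}

We next introduce the defect operators. Consider sequences $x=(x_n)_{n\ge0}$, where $x_n\in\cL(F_n)$ commutes with $B$. They form an associative algebra under
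\[(x*y)_m=\sum_{k+n=m}M_{k,n}(x_k\ot y_n)M_{k,n}^*,\]
with unit $(1,0,0,\ldots)$, and any sequence with $x_0=1$ is invertible. For $z\in\Cpx$, the map $x\mapsto x[z]=(z^nx_n)$ is multiplicative. Put $\one=(1,1,\ldots)$, $S=(S_n)$ and
\[D(z)=S[z]*\one.\]

\begin{lem}\label{defect}
The sequence $S$ is the inverse of $\one$. For each $n$, the function $t\mapsto D(t)_n$ is positive and decreasing on $[0,1]$, with $D(0)_n=1$. For $0<t<1$, the operator $D(t)_n$ is invertible and
\begin{equation}\label{Mbound}
\|M_{k,n}\|^2\le t^{-k}\|D(t)_n^{-1}\|,\qquad k\ge0.
\end{equation}
\end{lem}

\begin{proof}
Let $c_1=1$ and $c_j=T_1\cdots T_{j-1}$, which corresponds to moving the $j$th letter to the front. If $I=\{i_1<\cdots<i_k\}$, then $(T_{w_k}\ot1)T_{\sigma_I}=c_{i_k}\cdots c_{i_1}$, since both sides come from reduced words for the same permutation. Summing over $I$, we find that $D(z)_n$ is induced by
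\begin{equation}\label{product}
(1-zc_n)\cdots(1-zc_2)(1-zc_1),
\end{equation}
a form of the braided binomial theorem. This vanishes for $z=1$ and $n\ge1$, proving the first assertion. It follows that
\begin{equation}\label{conv}
\one[t]*D(t)=\one,\qquad D(s)[t]*D(t)=D(st).
\end{equation}

Let $0\le t<1$, and let $A$ be the invertible operator \eqref{product} for $z=t$. By its definition $D(t)_n$ is self--adjoint, so $A^*P_n=P_nA$. The same relation holds for $A^{-1}$, and Lemma \ref{descend} shows that $D(t)_n$ is invertible. Since $D(0)_n=1$, continuity gives $D(t)_n\ge0$ on $[0,1]$. Thus, for $s,t\in[0,1]$, all terms in the sums \eqref{conv} are positive. Keeping a single term of each, we obtain
\[t^kM_{k,n}(1\ot D(t)_n)M_{k,n}^*\le1,\qquad D(t)_n\le D(st)_n,\]
which prove the remaining assertions.
\end{proof}

\begin{thm}\label{growth}
A twist which is bounded in degrees one and two is bounded in every degree. Moreover, there are constants $C,p$ such that the multiplications $M_k=\bigoplus_nM_{k,n}\colon F_k\ot F\to F$ satisfy
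\[\|M_k\|^2\le C(k+1)^p,\qquad k\ge0.\]
\end{thm}

\begin{proof}
We first show that there is $t_0\in(0,1)$ with $D(t_0)_n\ge1/2$ for all $n$. If not, then by continuity there are $t_j\to0$ and integers $m_j$ such that the least spectral value of $\bigoplus_{n\le m_j}D(t_j)_n$ is exactly $1/2$. Choose $n_j\le m_j$ and a state $\omega_j$ of $\cL(F_{n_j})$ at which it is attained, and put $f_j(z)=\omega_j(D(t_jz)_{n_j})$. Then
\[f_j(0)=1,\qquad f_j(1)=1/2,\qquad 0\le f_j\le1\ \text{ on }[0,1/t_j].\]
By \eqref{Mbound}, the coefficient of $z^k$ in $f_j$ has modulus at most $2\|S_k\|$. By Proposition \ref{decay}, a subsequence converges locally uniformly to an entire function of order zero. This function is nonconstant and bounded on $[0,\infty)$. That is impossible, since by the Phragm\'en--Lindel\"of principle an entire function of order less than $1/2$ which is bounded on a ray is constant.

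Now \eqref{Mbound} gives $\|M_k\|^2\le2t_0^{-k}$, and so
\[D(z)=\sum_{k\ge0}z^kM_k(S_k\ot1)M_k^*\]
is an entire function with values in $\cL(F)$. For a state $\omega$ of $\cL(F)$, put $f_\omega=\omega\circ D$. As $f_\omega(0)=1$, some derivative $f_\omega^{(j)}(1)$ is nonzero. By weak$^*$ compactness, there is an integer $p$ such that $\max_{j\le p}|f_\omega^{(j)}(1)|$ is bounded away from zero, uniformly in $\omega$. Monotonicity, Taylor's theorem and the equivalence of norms on the polynomials of degree at most $p$ now give
\[f_\omega(1-h)=\max_{0\le u\le1}|f_\omega(1-hu)|\ge C_1h^p-C_2h^{p+1},\qquad 0<h<1,\]
with $C_1,C_2>0$ independent of $\omega$. Thus $D(1-h)\ge C_1h^p/2$ for small $h$. For large $k$, the result follows from \eqref{Mbound} with $t=k/(k+1)$.
\end{proof}

From now on we assume also that $T$ has compact slices, and we write $E=E_T(H)$. For $a\in F_k$, the operator $\ell(a)=M_k\tau_a$ lies in $E$, by continuity in $a$. For $x\in\cL(F_k,F_j)$, put
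\[\Psi(x)=M_j(x\ot1)M_k^*.\]
Then $\Psi(\theta_{a,b})=\ell(a)\ell(b)^*$, so $\Psi(x)\in E$ when $x$ is compact.

By Lemma \ref{descend}, $T_k\cdots T_1$ induces an operator $U_k\colon H\ot F_k\to F_k\ot H$, where $U_0=1$. Sorting the sets $I$ by whether they contain $1$ gives
\begin{equation}\label{pascal}
R_{k,n}=1\ot R_{k-1,n}+T_k\cdots T_1(1\ot R_{k,n-1}),
\end{equation}
where terms with a negative index are omitted. Hence, for $\xi\in H$,
\[M_k^*\ell(\xi)=(\ell(\xi)\ot1)M_{k-1}^*+(1\ot M_1)(U_k\tau_\xi\ot1)M_k^*,\]
and therefore
\begin{equation}\label{wick}
\Psi(x)\ell(\xi)=\Psi\big(x\ell(\xi)|_{F_{k-1}}\big)+\Psi\big(M_{j,1}(x\ot1)U_k\tau_\xi\big).
\end{equation}

\begin{prop}\label{poisson}
If $x$ is compact, then so are both arguments of $\Psi$ on the right of \eqref{wick}. For $0<t<1$ there is a unital completely positive map $\Gamma_t\colon E\to E$ such that
\begin{equation}\label{Gamma}
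\Gamma_t(\Psi(x))=t^{(j+k)/2}\Psi(x),\qquad x\in\cK(F_k,F_j).
\end{equation}
These elements $\Psi(x)$ have dense span in $E$, and so $\Gamma_t\to\mathrm{id}_E$ in the point--norm topology as $t\to1$.
\end{prop}

\begin{proof}
We show by induction that $\tau_b^*T_k\cdots T_1\tau_\xi\in\cK(H^k,H)$ for $b\in H^k$. This is clear for $k=0$. If $b=\eta\ot b'$ with $\eta\in H$, then the operator equals
\[\tau_{b'}^*T_{k-1}\cdots T_1\big((\tau_\eta^*T\tau_\xi)\ot1\big).\]
The last factor is a norm limit of sums of operators $\tau_\zeta\tau_{\zeta'}^*$, so the inductive hypothesis applies. The canonical map $\iota\colon H^k\to F_k$ is adjointable, with $\iota^*\iota=P_k$, and
\[(\theta_{a,\iota b}\ot1)U_k\tau_\xi=\tau_a(\tau_b^*T_k\cdots T_1\tau_\xi)\iota^*.\]
The first assertion follows. The closed span of the $\Psi(x)$, with $x$ compact, is thus stable under right multiplication by $\ell(H)$, as well as by $B$ and $\ell(H)^*$. It contains $1$, so it equals $E$.

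By Theorem \ref{growth}, the series
\[V_t=\sum_{k\ge0}t^{k/2}(1\ot D(t)^{1/2})M_k^*\]
converges in norm in $\cL(F,F\ot F)$, and $V_t^*V_t=1$ by \eqref{conv}. For $b\in F_k$ we have $V_t^*\tau_b=t^{k/2}\ell(b)D(t)^{1/2}$. Hence $V_t^*(\ell(a)\ot1)=t^{j/2}\ell(a)V_t^*$ for $a\in F_j$. Thus $\Gamma_t(y)=V_t^*(y\ot1)V_t$ satisfies \eqref{Gamma}, and so maps $E$ into $E$.
\end{proof}

If $B=\Cpx$, $T=0$ and $\dim H=\infty$, then $D(t)\notin E$ for $t\ne0$. We therefore repeat the construction in the bidual. Let $E$ act on $\cG$ by its universal representation, so that $E''=E^{**}$.

\begin{prop}\label{bidual}
For $0<t<1$ there is an isometry $\ov V_t\colon\cG\to F\ot\cG$ such that $\ov V_t^{\,*}(y\ot1)\ov V_t=\Gamma_t(y)$ for $y\in E$, and $\ov V_t^{\,*}\tau_a\in E^{**}$ for $a\in F$.
\end{prop}

\begin{proof}
For $a_1,\ldots,a_n\in F_k$, we have $[\ell(a_i)^*\ell(a_j)]\le\|M_k\|^2[\langle a_i,a_j\rangle]$ in $\mathbb M_n(E)$. Thus $a\ot v\mapsto\ell(a)v$ defines an operator $\ov M_k\colon F_k\ot\cG\to\cG$ of norm at most $\|M_k\|$. For $x\in\cL(F_k,F_j)$, put $\ov\Psi(x)=\ov M_j(x\ot1)\ov M_k^{\,*}$. This agrees with $\Psi(x)$ for compact $x$, and $\ov\Psi$ takes bounded pointwise convergent nets to strongly convergent nets. Approximate $x$ by $xu_\lambda$, where $(u_\lambda)$ is an approximate identity for $\cK(F_k)$. By Proposition \ref{poisson}, we find that $\ov\Psi(x)\in E^{**}$, and that \eqref{wick} and \eqref{Gamma} hold for all adjointable $x$, with $\ov\Psi$ and $\Gamma_t^{**}$ in place of $\Psi$ and $\Gamma_t$.

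Define self--adjoint elements of $E^{**}$, commuting with $B$, by the norm convergent series
\[\ov D(t)=\sum_{k\ge0}t^k\,\ov\Psi(S_k),\qquad 0<t\le1.\]
We must show that they are positive. Since $(T_{w_k}\ot1)T_k\cdots T_1=T_{w_{k+1}}$, formula \eqref{wick} gives
\[\ov\Psi(S_k)\ell(\xi)=\ov\Psi\big(S_k\ell(\xi)|_{F_{k-1}}\big)-\ov\Psi\big(S_{k+1}\ell(\xi)|_{F_k}\big),\]
the first term being absent for $k=0$. The sum over $k$ telescopes, and $\ov D(1)\ell(\xi)=0$ by Proposition \ref{decay} and Theorem \ref{growth}. Thus $\ov D(1)\ov M_k=0$ for $k\ge1$, and so $\ov D(1)^2=\ov D(1)$. Consequently
\[\ov D(t)=\Gamma_t^{**}(\ov D(1))\ge0.\]

We may now put $\ov V_t=\sum_kt^{k/2}(1\ot\ov D(t)^{1/2})\ov M_k^{\,*}$. Since $\ov M_k(1\ot\ov M_n)=\ov M_{k+n}(M_{k,n}\ot1)$, rearranging an absolutely convergent double series gives
\[\ov V_t^{\,*}\ov V_t=\sum_{m\ge0}t^m\,\ov\Psi\big((\one*S)_m\big)=1.\]
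Also $\ov V_t^{\,*}\tau_b=t^{k/2}\ell(b)\ov D(t)^{1/2}\in E^{**}$ for $b\in F_k$. The formula for $\Gamma_t$ follows from this as in Proposition \ref{poisson}.
\end{proof}

We come to the main theorem, in which no unit is assumed.

\begin{thm}\label{main}
Let $B$ be a $C^*$--algebra and let $H$ be a Hilbert $B,B$--bimodule. Let $T$ be a twist on $H$ which has compact slices and is bounded in degrees one and two. Then there are nets of completely positive contractions
\[E_T(H)\overset{\alpha_\lambda}{\longrightarrow}\mathbb M_{n(\lambda)}(B)\overset{\beta_\lambda}{\longrightarrow}E_T(H)\]
whose compositions converge to the identity in the point--norm topology, and
\[\Lambda(E_T(H))=\Lambda(B).\]
\end{thm}

\begin{proof}
Suppose first that $B$ is unital and acts unitally. If $a_1,\ldots,a_n\in F$ and $u=\sum_i\theta_{a_i,a_i}\le1$, then $x\mapsto[\langle a_i,xa_j\rangle]$ is a completely positive contraction $E\to\mathbb M_n(B)$. Let $\mathcal C$ consist of the maps $\beta\alpha$, where $\alpha$ is a finite block diagonal sum of such maps and $\beta(b)=yby^*$ for a contractive row $y$ over $E$. The set $\mathcal C$ is convex, so by the Hahn--Banach theorem its point--norm and point--weak closures agree.

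The algebra $\cK(F)$ has an approximate identity consisting of operators $u$ as above; see the proof of \cite[Theorem 3.1]{B}. For such a $u$, the elements $y_i=\ov V_t^{\,*}\tau_{a_i}$ form a contractive row over $E^{**}$, and
\[\ov V_t^{\,*}(uxu\ot1)\ov V_t=\sum_{i,j}y_i\langle a_i,xa_j\rangle y_j^*,\qquad x\in E.\]
By Kaplansky's density theorem, this map is a point--weak$^*$ limit of members of $\mathcal C$. Along the approximate identity, the left side converges weak$^*$ to $\Gamma_t(x)\in E$. Thus $\Gamma_t$ is in the closure of $\mathcal C$, and so is $\mathrm{id}_E$ by Proposition \ref{poisson}.

In general, adjoin a new unit to $B$, acting as the identity on $H$. This changes only the summand $F_0$, and preserves the hypotheses. Let $\widetilde F$ and $\widetilde E$ be the resulting module and algebra. The $C^*$--subalgebra $E_0$ generated by $B$ and $\ell(H)$ is an ideal of $\widetilde E$, and $E_0\widetilde F\subseteq F$. If $x\in E_0$ vanishes on $F$, then $xx^*=0$, so restriction identifies $E_0$ with $E_T(H)$. The maps constructed above satisfy $\alpha(E_0)\subseteq\mathbb M_n(B)$ and $\beta(\mathbb M_n(B))\subseteq E_0$. This proves the first assertion.

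Inserting finite rank maps of $\mathbb M_{n(\lambda)}(B)$ between $\alpha_\lambda$ and $\beta_\lambda$ gives $\Lambda(E_T(H))\le\sup_n\Lambda(\mathbb M_n(B))=\Lambda(B)$. The reverse inequality holds because compression to $F_0$ is a conditional expectation onto $B$.
\end{proof}

By \cite[Section 3]{SZ}, the same factorization shows that $E_T(H)$ is nuclear, is exact, or has the (strong) operator approximation property, precisely when $B$ is or does.

\begin{cor}\label{cases}
{\rm(i)} If a twist $T$ has compact slices, is bounded in degree one, and $1+T$ has closed range, then $\Lambda(E_T(H))=\Lambda(B)$.

{\rm(ii)} The same equality holds for every twist with compact slices and $\|T\|<1$.

{\rm(iii)} Let $X$ be a compactly aligned product system of Hilbert $B,B$--bimodules, in the sense of \cite{F}, over the right--angled Artin monoid of a finite graph, for example over $\Nats^k$. Then the $C^*$--algebra of its Fock representation has Haagerup invariant $\Lambda(B)$.
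\end{cor}

\begin{proof}
(i) We have $P_2^2\ge\varepsilon P_2$ for some $\varepsilon>0$, that is, $M_{1,1}M_{1,1}^*\ge\varepsilon$. The identity $M_{2,n}(M_{1,1}\ot1)=M_{1,n+1}(1\ot M_{1,n})$ then gives $\varepsilon\|M_{2,n}\|^2\le\|M_1\|^4$. Hence $T$ is bounded in degree two.

(ii) By \eqref{pascal},
\[M_{1,n}^*M_{1,n}=1+(1\ot M_{1,n-1})(T\ot1)(1\ot M_{1,n-1}^*).\]
By induction $\|M_{1,n}\|^2\le(1-\|T\|)^{-1}$, and (i) applies.

(iii) Put $H=\bigoplus_vX_v$, summed over the vertices. On $X_v\ot X_w$, let $T$ be the unitary $X_v\ot X_w\cong X_{vw}\cong X_w\ot X_v$ if $v$ and $w$ are adjacent, and zero otherwise. This is a twist, by associativity. On the summand of $H^n$ indexed by a word, $T_\sigma$ vanishes unless $\sigma$ exchanges only letters which are joined by an edge. Each word representing the same element of the monoid arises from exactly one such $\sigma$. Hence $P_n=\mu^*\mu$ for the multiplication $\mu\colon H^n\to\bigoplus_{|s|=n}X_s$, and $E_T(H)$ is the algebra in question.

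The spectrum of $T$ is finite, and $M_1$ is a finite row of isometries. Compact alignment says that $(\theta_{\xi',\xi}\ot1)T(\theta_{\eta,\eta'}\ot1)$ is compact for $\xi,\xi'\in X_w$ and $\eta,\eta'\in X_v$. Multiplying by $\tau_{\xi''}^*$ and $\tau_{\eta''}$ shows that the slice at $\xi\langle\xi',\xi''\rangle$ and $\eta\langle\eta',\eta''\rangle$ is compact. Such vectors have dense span, so (i) applies.
\end{proof}

\section{Concluding remarks}

The definition of $E_T(H)$ makes sense for a self--adjoint solution $T$ of any norm, provided that the $P_n$ are positive and the creation operators are bounded. The formula of Theorem \ref{main} is false in that generality.

\begin{prop}\label{normtwo}
There are a commutative unital $C^*$--algebra $B$, a bimodule $H$ which is free of rank three, and a self--adjoint bimodule solution $T$ of the Yang--Baxter equation with $\|T\|=2$, such that all $P_n$ are positive, $T$ is bounded in every degree, and $\Lambda(E_T(H))=\infty$.
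\end{prop}

\begin{proof}
Let $\Sigma=\Ints_2*\Ints_2*\Ints_2$, with generators $g_1,g_2,g_3$, and put
\[G=\{(n,g)\in\Ints\times\Sigma\colon n\equiv|g|\bmod2\},\qquad Q=\{(n,g)\in G\colon n\ge|g|\}.\]
The monoid $Q$ is generated by the elements $a_i=(1,g_i)$, whose common square is $z=(2,e)$. Let $G$ act on $B=C(\{0,1\}^\Sigma)$ through the Bernoulli shift of $\Sigma$, and let $A=B\rtimes_rG$, with canonical unitaries $u_s$. Then $A$ is the reduced $C^*$--algebra of a group containing the wreath product $\Ints_2\wr\mathbb F_2$. This wreath product is not weakly amenable, \cite{O}, so $\Lambda(A)=\infty$ by \cite[Section 12.3]{BO}.

Let $H$ be the bimodule with orthonormal basis $h_1,h_2,h_3$ and left action $bh_i=h_i(u_{a_i}^*bu_{a_i})$. Define
\[T(h_i\ot h_i)=\sum_{j\ne i}h_j\ot h_j,\qquad T(h_i\ot h_j)=0\quad(i\ne j).\]
This is a self--adjoint bimodule map of norm $2$, and $T_1T_2T_1=0=T_2T_1T_2$.

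Let $A$ act on the Hilbert module $\ell^2(G,B)$ by the regular representation. Let $p$ be the projection onto $\ell^2(Q,B)$, and put $v_s=pu_sp$. For each $s=(n,g)\in G$ there is $q\in Q$ with $Q\cap sQ=qQ$. Indeed, if $|n|\ge|g|$, then one of $Q$ and $sQ$ contains the other. Otherwise take $q=(k,c)$, where $c$ is the initial segment of $g$ of length $k=(|g|+n)/2$. This works because, the Cayley graph of $\Sigma$ being a tree,
\[\max\{|h|,\,n+|g^{-1}h|\}=k+|c^{-1}h|,\qquad h\in\Sigma.\]
It follows that $v_s=v_qv_{s^{-1}q}^*$. In particular, the isometries $v_{a_i}$ satisfy $v_{a_i}^*v_{a_j}=v_{a_i}v_{a_j}^*$ for $i\ne j$, and their adjoints annihilate the basis vector $\Omega$ at the identity. By induction, these relations show that the inner products of the vectors $v_{a_{i_1}}\cdots v_{a_{i_n}}\Omega$ are given by
\[(1\ot P_{n-1})(1+T_1+\cdots+T_1\cdots T_{n-1})=P_n.\]
Thus $P_n\ge0$, $F=\ell^2(Q,B)$ and $\ell(h_i)=v_{a_i}$. Each $M_k$ is a finite row of isometries, and so is bounded.

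The formula for $v_s$ shows that $\kappa(x)=pxp$ maps $A$ into $E_T(H)$, and its range generates $E_T(H)$. The unitary $u_z$ is central in $A$, and $u_z^{-n}pu_z^n\to1$ pointwise. Hence the pointwise limit of $u_z^{-n}yu_z^n$ defines a $*$--homomorphism $E_T(H)\to A$ which is a left inverse of $\kappa$. Therefore $\Lambda(E_T(H))\ge\Lambda(A)=\infty$.
\end{proof}

Compactness of the slices is needed however small $\|T\|$ may be; compare the nonexact product system in \cite{KP}. Let $x_1,\ldots,x_4$ be self--adjoint operators of small norm on a Hilbert space $L$ which generate the nonexact algebra $C^*(\mathbb F_2)$. Take $B=\Cpx$, $H=\Cpx^4\oplus L$ and $T=\sum_i\theta_{e_i,e_i}\ot x_i$. This is a twist, because $T_1T_2=0$. The operator $\ell(e_i)^*\ell(e_i)-1$ restricts to $x_i$ on $F_1$. Exactness follows from the CBAP and passes to subalgebras and quotients, \cite{BO}, so $\Lambda(E_T(H))=\infty$.

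Boundedness in degree two is tied to the behavior of the CBAP under quotients. Let $A$ be separable and unital with the CBAP, and let $\pi\colon A\to A/J$ be a nonzero quotient. Embed the exact algebra $A/J$ unitally in $\mathcal O_2$, \cite{KiP}, and put
\[B=\{(a,(x_n))\in A\oplus\ell^\infty(\mathcal O_2)\colon x_n\to\pi(a)\}.\]
This is a split extension of $A$ by a nuclear ideal, so $\Lambda(B)=\Lambda(A)$ by \cite[Theorem 1]{DSm}. Take $H=B$ and let $T$ be the central element $(-1,(q_n))$, where $q_n=-1+1/n$. Then $T$ has compact slices and is bounded in degree one, with $d=1$. In the $n$th coordinate, $\ell=\ell(1)$ is a weighted shift whose weights tend to $(1-q_n)^{-1/2}$, so the $C^*$--algebra of this shift has a character taking it to that number. Letting $n\to\infty$ gives a $*$--homomorphism $E_T(H)\to A/J$ with $(a,(x_n))\mapsto\pi(a)$ and $\ell\mapsto2^{-1/2}$. Since $\ell^2$ vanishes in the coordinate $A$, the map $\pi(a)\mapsto2(a,(\pi(a))_n)\ell^2$ is a well defined right inverse of completely bounded norm at most $2$. Thus
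\[\Lambda(A/J)\le2\Lambda(E_T(H)).\]
Without the hypothesis in degree two, Theorem \ref{main} would therefore force the CBAP to pass to all quotients of separable unital $C^*$--algebras.

We have not decided whether the formula holds for $1<\|T\|<2$, nor whether complete boundedness of the creation maps can be weakened to boundedness when $H$ is infinitely generated.

\end{document}
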